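\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{qn}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Tb}{\overline{T}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
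\DeclareMathOperator{\diag}{diag}

\newenvironment{txitemize}{\begin{itemize}[leftmargin=7mm,itemsep=1mm]}{\end{itemize}}
\newenvironment{thmenumrom}{\begin{enumerate}[leftmargin=10mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}

\begin{document}

\title[Coherency and mod $p$ representations]{Coherency and smooth mod $p$ representations of general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The category of smooth representations of a locally profinite group is \emph{locally coherent} if finite presentability passes to finitely generated subrepresentations. Emerton, Gee and Hellmann conjectured that this is so for the $p$-power torsion representations of $\GL_d(F)$, where $F$ is a finite extension of $\Qp$. We disprove the conjecture for every $F$: it fails whenever $d\geq 4$ and $F\neq\Qp$, and whenever $d\geq 6$. The counterexamples come from a linear version of the argument showing that a direct product of two free monoids need not be coherent.
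\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finitely presented objects are those that can be specified by a finite amount of data, and one would like homological algebra not to lead outside them. Noetherian conditions guarantee this, but are often unavailable. The weaker finiteness condition that is exactly what is needed is \emph{coherency}, which has been studied for rings, groups and monoids.

Our setting is the representation theory of $p$-adic groups in characteristic $p$. Let $G$ be a locally profinite group and $k$ a field. A representation of $G$ over $k$ is \emph{smooth} if each vector has an open stabiliser, and we denote the category of smooth representations by $\Rep_k(G)$. The role of the finitely generated free modules is taken by the \emph{compact inductions}
\[
\ind_K^GW=k[G]\otimes_{k[K]}W,
\]
where $K$ is a compact open subgroup and $W$ is a finite dimensional smooth representation of $K$. A smooth representation is \emph{finitely presented} if it is the cokernel of a morphism between finite direct sums of these. The category $\Rep_k(G)$ is \emph{locally coherent} if finitely generated subrepresentations of finitely presented representations are again finitely presented. Equivalently, the finitely presented representations form an abelian subcategory.

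Now let $F$ be a finite extension of $\Qp$ and let $k$ have characteristic $p$. In setting up the categorical $p$-adic Langlands programme, Emerton, Gee and Hellmann \cite[Section 6.1]{EGH} conjectured that the smooth $p$-power torsion representations of $\GL_d(F)$ form a locally coherent category. The evidence comes from rank one. Shotton \cite{Shotton} proved local coherency for $\SL_2(F)$, and for $\GL_2(F)$ under a finiteness condition on the action of the centre, by means of amalgamated products of completed group rings. Timmins \cite{Timmins} showed that the augmented Iwasawa algebra of $\GL_d(F)$ is a coherent ring if and only if $d\leq 2$. Coherency of this ring is sufficient for the smooth category to be locally coherent. However, the ring has many modules that are not smooth, and so the negative part of his theorem does not decide the conjecture. As far as we know, no case with $d\geq 3$ has previously been decided. The purpose of this paper is to show that the conjecture is false, for every $F$.

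The idea comes from semigroup theory. Free monoids are coherent \cite{GHR}, but Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab \cite[Example 6.2]{DGHRZ} showed that a direct product of two of them need not be. They impose a relation that moves a letter from one coordinate to the other. Moving $n$ letters across in turn produces, for each $n$, a relation in a monogenic subact, and no finite set of relations accounts for all of these. The same paper shows that a failure of coherency passes from suitable submonoids to the monoids built over them. We follow both steps, with a Levi subgroup of $\GL_d(F)$ as the direct product. Most of the work lies in finding a substitute for the free monoid.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the background on finite presentability and Hecke operators. In Section~\ref{sec:dp} we isolate the property of free monoids on which the argument rests. We call a finitely presented representation \emph{self-similar} if it embeds in its quotient by some non-zero finitely generated subrepresentation, and prove:

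\begin{txitemize}
\item If $G_1$ and $G_2$ have self-similar representations over $k$, then $\Rep_k(G_1\times G_2)$ is not locally coherent (Theorem~\ref{thm:product}).
\end{txitemize}

Section~\ref{sec:ci} gives a cohomological test for one compact induction to embed in a proper quotient of another. We apply it in Section~\ref{sec:ss}, where $k$ contains the residue field of $F$:

\begin{txitemize}
\item The groups $\PGL_2(F)$, for $F\neq\Qp$, and $\PGL_3(\Qp)$ have self-similar representations (Theorem~\ref{thm:ss}).
\end{txitemize}

For $\PGL_2(F)$ this is close to earlier work on universal supersingular representations. Schein \cite{Schein} and Hendel \cite{Hendel} wrote down infinite families of invariant vectors in such representations. Schraen \cite{Schraen} and Wu \cite{Wu} used homological algebra over the unipotent radical to show that irreducible supersingular representations are not finitely presented when $F\neq\Qp$. Our rank one calculation exploits the same phenomenon, although it does not depend on their results.

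Finally, in Section~\ref{sec:pi} we pass from a Levi subgroup to the whole group:

\begin{txitemize}
\item If $d\geq 4$ and $F\neq\Qp$, or if $d\geq 6$, then neither $\Rep_k(\GL_d(F))$ nor $\Rep_k(\PGL_d(F))$ is locally coherent (Theorem~\ref{thm:main}).
\item If $\Gamma$ is a cocompact lattice in one of these groups $\PGL_d(F)$, or in $\PGL_2(F)\times\PGL_2(F)$ with $F\neq\Qp$, then the group algebra $k[\Gamma]$ is not coherent (Corollary~\ref{cor:lattices}).
\end{txitemize}

The proofs apply equally to local fields $F$ of characteristic $p$. They do not decide the case $d=3$, or the cases $d=4,5$ for $F=\Qp$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field of characteristic $p>0$, and all representations are smooth. Unadorned tensor products of vector spaces are over $k$. We let $F$ be a non-archimedean local field with valuation ring $\OO$, uniformiser $\varpi$ and residue field $\F_q$ of characteristic $p$. We will often use the fact that a non-zero representation of a pro-$p$ group has a non-zero fixed vector.

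Let $G$ be locally profinite. Taking the invariants of a compact subgroup commutes with filtered colimits, since the orbits of that subgroup are finite. It follows by Frobenius reciprocity that $\Hom_G(\ind_K^GW,-)$ commutes with filtered colimits. As the compact inductions generate $\Rep_k(G)$, the usual theory of finitely presented objects applies; see \cite[Chapter V]{Stenstrom}. In particular, $\pi$ is finitely presented if and only if $\Hom_G(\pi,-)$ commutes with filtered colimits. Also, a surjection from a finitely generated representation onto a finitely presented one has finitely generated kernel.

\begin{Def}
A \emph{witness} for $G$ over $k$ is a morphism between finitely presented objects of $\Rep_k(G)$ whose kernel is not finitely generated.
\end{Def}

The image of a witness is finitely generated but not finitely presented. Thus if a witness exists, then $\Rep_k(G)$ is not locally coherent.

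\begin{Lem}\label{lem:transfer}
Let $\Phi$ be an exact faithful functor between categories of smooth representations which preserves filtered colimits and finite presentability. Then $\Phi$ takes witnesses to witnesses. This applies to each of the following:
\begin{thmenumrom}
\item\label{it:fields} extension of scalars, and restriction of scalars along a finite field extension;
\item\label{it:tensor} the functor $-\otimes\ind_K^Hk$ from $\Rep_k(G)$ to $\Rep_k(G\times H)$, where $K$ is compact and open in $H$;
\item\label{it:inflate} inflation from $G/Z$ to $G$, where $Z$ is a closed central subgroup generated by a compact subgroup and finitely many further elements;
\item\label{it:restrict} restriction to a closed cocompact subgroup.
\end{thmenumrom}
\end{Lem}

\begin{proof}
The kernel $\mathcal K$ of a witness $\delta$ is the directed union of its finitely generated subrepresentations $\mathcal K_i$, all of which are proper. Hence $\ker\Phi(\delta)=\Phi(\mathcal K)$ is the directed union of the $\Phi(\mathcal K_i)$. These are proper because $\Phi(\mathcal K/\mathcal K_i)\neq 0$, and so $\ker\Phi(\delta)$ is not finitely generated.

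For the listed functors, only the preservation of finite presentability needs comment. Those in \ref{it:fields}, \ref{it:tensor} and \ref{it:restrict} take a compact induction to a finite direct sum of compact inductions, in the last case by Mackey's formula. The functor in \ref{it:inflate} has the right adjoint $\pi\mapsto\pi^Z$, which commutes with filtered colimits.
\end{proof}

We also need the Hecke action on continuous cohomology, as used by Emerton \cite{Emerton}. Let $N_0$ be a compact subgroup of $G$, and let $m\in G$ be such that $mN_0m^{-1}$ is an open subgroup of $N_0$. For a representation $\pi$ of $G$, the operator $U_m$ is the composite
\[
H^i(N_0,\pi)\longrightarrow H^i(mN_0m^{-1},\pi)\longrightarrow H^i(N_0,\pi)
\]
of conjugation by $m$ and corestriction. In degree zero it is given by
\[
U_mx=\sum_{n\in N_0/mN_0m^{-1}}nmx\qquad(x\in\pi^{N_0}).
\]
We have $U_mU_{m'}=U_{mm'}$. These operators are natural in $\pi$ and commute with the connecting maps of long exact sequences.

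\section{Direct products}\label{sec:dp}

Consider the free algebra $A=k\langle x,y\rangle$ as a right module over itself. There are two evident morphisms $A\rightarrow A/yA$. The quotient map is onto but not injective, whereas the map induced by left multiplication by $x$ is injective. We will see that such a pair of maps is all that is required for an argument in the manner of \cite[Example 6.2]{DGHRZ}.

\begin{Def}
Let $X$ and $X'$ be finitely presented representations of $G$. We write $X'\preceq X$ if $X'$ embeds in $X/S$ for some finitely generated subrepresentation $S$, and $X'\prec X$ if $S$ can be chosen to be non-zero. We say that $X$ is \emph{self-similar} if $X\prec X$.
\end{Def}

\begin{Lem}\label{lem:trans}
If $X''\preceq X'$ and $X'\prec X$, then $X''\prec X$.
\end{Lem}

\begin{proof}
Suppose that $X''\subseteq X'/S'$ and $X'\subseteq X/S$, where $S$ and $S'$ are finitely generated and $S\neq 0$. The preimage $S''$ of $S'$ in $X$ is non-zero and finitely generated, and $X''\subseteq X'/S'\subseteq X/S''$.
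\end{proof}

\begin{Thm}\label{thm:product}
If $G_1$ and $G_2$ have self-similar representations over $k$, then there is a witness for $G_1\times G_2$ over $k$.
\end{Thm}

\begin{proof}
For $i=1,2$ we have finitely presented representations $X_i,Z_i$ of $G_i$ and morphisms $\alpha_i,\beta_i:X_i\rightarrow Z_i$, where $\alpha_i$ is onto with non-zero kernel and $\beta_i$ is injective. The tensor product of a compact induction for $G_1$ and one for $G_2$ is a compact induction for $G_1\times G_2$. Hence
\[
\delta=\alpha_1\otimes\beta_2-\beta_1\otimes\alpha_2:\ X_1\otimes X_2\longrightarrow Z_1\otimes Z_2
\]
is a morphism between finitely presented representations. We show that it is a witness.

Let $Y$ be the sum of all finite dimensional subspaces $L$ of $X_1$ such that $\alpha_1L\subseteq\beta_1L$. This is a subrepresentation of $X_1$, and $\theta=\beta_1^{-1}\alpha_1$ is a well defined endomorphism of it. Since $\theta$ preserves each such $L$, every element of $Y$ is annihilated by a non-zero polynomial in $\theta$.

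\begin{Claim}\label{cl:inside}
We have $\ker\delta\subseteq Y\otimes X_2$.
\end{Claim}

\begin{proof}
Write an element of $\ker\delta$ as $\sum_je_j\otimes f_j$ with the $f_j$ linearly independent, and let $L$ be the span of the $e_j$. Then
\[
\sum_j\alpha_1e_j\otimes\beta_2f_j=\sum_j\beta_1e_j\otimes\alpha_2f_j\in\beta_1L\otimes Z_2.
\]
The vectors $\beta_2f_j$ are linearly independent, so each $\alpha_1e_j$ lies in $\beta_1L$. Thus $L\subseteq Y$.
\end{proof}

\begin{Claim}\label{cl:slide}
There are $\xi_0,\xi_1,\ldots\in\ker\delta$ such that $\xi_0\neq 0$, $(\theta\otimes1)\xi_0=0$ and $(\theta\otimes 1)\xi_{n}=\xi_{n-1}$ for $n\geq 1$.
\end{Claim}

\begin{proof}
Take non-zero $x_0\in\ker\alpha_1$ and $y_0\in\ker\alpha_2$. As $\alpha_1$ and $\alpha_2$ are onto, we may choose $x_i\in X_1$ and $y_i\in X_2$ recursively so that
\[
\alpha_1x_{i}=\beta_1x_{i-1}\quad\text{and}\quad\alpha_2y_{i}=\beta_2y_{i-1}\qquad(i\geq 1).
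\]
Taking $L$ to be the span of $x_0,\ldots,x_i$ shows that $x_i\in Y$. Moreover, $\theta x_0=0$ and $\theta x_i=x_{i-1}$ for $i\geq 1$. Put
\[
\xi_n=x_n\otimes y_0+x_{n-1}\otimes y_1+\dots+x_0\otimes y_n.
\]
Both $\alpha_1\otimes\beta_2$ and $\beta_1\otimes\alpha_2$ annihilate $\xi_0$, and both send $\xi_n$ to $(\beta_1\otimes\beta_2)\xi_{n-1}$ for $n\geq 1$. Hence $\xi_n\in\ker\delta$, and the other assertions are immediate.
\end{proof}

Suppose now that $\ker\delta$ is finitely generated. By Claim~\ref{cl:inside} there is a non-zero $h\in k[\lambda]$ such that $h(\theta\otimes 1)$ annihilates a finite generating set. This operator commutes with $G_1\times G_2$, so it annihilates all of $\ker\delta$. Write $h=\lambda^nh_0$ with $h_0(0)\neq 0$. By Claim~\ref{cl:slide},
\[
h(\theta\otimes 1)\xi_n=h_0(\theta\otimes 1)\xi_0=h_0(0)\xi_0\neq 0,
\]
a contradiction.
\end{proof}

The terms of $\xi_n$ correspond to the successive stages in which $n$ letters are moved between the two coordinates in \cite[Example 6.2]{DGHRZ}.

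\section{Compact induction}\label{sec:ci}

In this section and the next we assume that $k$ contains $\F_q$. We let $G=\PGL_r(F)$ and $K=\PGL_r(\OO)$, where $r\geq 2$. Our goal is Proposition~\ref{prop:test}, which produces instances of the relation $\prec$.

Let $T$ be the diagonal torus, and let $N$ and $N^-$ be the upper and lower unitriangular subgroups. A subscript $0$ denotes intersection with $K$, and a subscript $1$ denotes intersection with the kernel of the reduction map $K\rightarrow\Gb=\PGL_r(\F_q)$. The two triangular subgroups of $\Gb$ are $\Bb=\Tb\,\Nb$ and $\Bb^-=\Tb\,\Nb^-$. Using Teichm\"uller representatives we write $T_0=\Tb\times T_1$. A character $\chi:\Tb\rightarrow k^\times$ will also be regarded as a character of $\Bb^-$, and of its preimage $I=N_1T_0N_0^-$ in $K$.

Let $\Lambda\leq T$ consist of the classes of the matrices $\diag(\varpi^{m_1},\ldots,\varpi^{m_r})$, and let $\Lambda^+$ be the submonoid defined by $m_1\geq\dots\geq m_r$. The monoid algebra $R=k[\Lambda^+]$ is an integral domain, and we denote its field of fractions by $E$. For any representation $\pi$ of $G$, the operators $U_t$ make $H^i(N_0,\pi)$ an $R$-module, with a commuting action of $T_0$. An element of an $R$-module is \emph{free} if its annihilator is zero.

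Put $s=\diag(\varpi^{r-1},\ldots,\varpi,1)$. For $j\geq 1$, the group $J_j=K\cap s^jKs^{-j}$ is contained in $I$, and the factorisation of $I$ gives
\begin{equation}\label{eq:J}
J_j=(s^jN_0s^{-j})\,T_0\,N_0^-.
\end{equation}

Let $W$ be a finite dimensional representation of $\Gb$. We inflate it to $K$ and write $X(W)=\ind_K^GW$. We say that $W$ has \emph{type $\chi$} if $W^{\Nb}$ is a line on which $\Tb$ acts by $\chi$. Every type occurs, by the following part of the theory of modular representations of finite groups of Lie type.

\begin{Prop}[{\cite[Section 7]{CL}}]\label{prop:CL}
Let $\chi$ be a character of $\Tb$, and let $V_\chi$ be the subrepresentation of $k[\Gb]\otimes_{k[\Bb^-]}\chi$ generated by
\[
v_\chi=\sum_{u\in\Nb}u\otimes 1.
\]
Then $V_\chi$ is irreducible and $V_\chi^{\Nb}=kv_\chi$. In particular, $V_\chi$ has type $\chi$.
\end{Prop}

For the trivial character, $V_1$ is the Steinberg representation. Its restriction to $\Bb$ is the permutation representation on $\Bb/\Tb$; see \cite{Humphreys}.

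By the Iwasawa decomposition, $G$ is the disjoint union of the sets $NtK$ with $t\in\Lambda$. Hence
\begin{equation}\label{eq:grading}
X(W)=\bigoplus_{t\in\Lambda}k[N]t\otimes W.
\end{equation}
We refer to the summand indexed by $t$ as having \emph{degree $t$}. We also put
\[
X^+(W)=\bigoplus_{t\in\Lambda^+}k[N_0]t\otimes W,
\]
which is a direct summand of $X(W)$ as a representation of $N_0$. Since $s^jnt=(s^jns^{-j})(s^jt)$ for $n\in N$ and $t\in\Lambda$, each $x\in X(W)$ satisfies
\begin{equation}\label{eq:contract}
s^jx\in X^+(W)\quad\text{for all large }j.
\end{equation}

\begin{Lem}\label{lem:coh}
The $R$-linear, $T_0$-equivariant map
\[
R\otimes H^i(N_0,W)\longrightarrow H^i(N_0,X(W)),\qquad t\otimes c\mapsto U_t(1\otimes c),
\]
is injective with image $H^i(N_0,X^+(W))$. Every element of $H^i(N_0,X(W))$ is carried into this image by a power of $U_s$. Consequently,
\[
E\otimes_RH^i(N_0,X(W))\cong E\otimes H^i(N_0,W).
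\]
\end{Lem}

\begin{proof}
For $t\in\Lambda^+$ the stabiliser of $tK$ in $N_0$ is $tN_0t^{-1}$. Thus $k[N_0]t\otimes W$ is induced from the representation $t\otimes W$ of $tN_0t^{-1}$. By Shapiro's lemma, $U_t$ maps $H^i(N_0,1\otimes W)$ isomorphically onto $H^i(N_0,k[N_0]t\otimes W)$, which proves the first statement.

A continuous cocycle on $N_0$ takes finitely many values. By \eqref{eq:contract}, its conjugate by a large power of $s$ has values in $X^+(W)$, and then so does the corestriction of that conjugate. This proves the second statement, and the third follows.
\end{proof}

\begin{Lem}\label{lem:inj}
Suppose that $W^{\Nb}$ is a line $kw_+$, and let $\phi:X(W)\rightarrow\pi$ be a morphism. If $\phi(1\otimes w_+)$ is a free element of $\pi^{N_0}$, then $\phi$ is injective.
\end{Lem}

\begin{proof}
If $\ker\phi\neq 0$, then $\ker\phi\cap X^+(W)\neq 0$ by \eqref{eq:contract}. As $N_0$ is a pro-$p$ group, this intersection contains a non-zero element of $X^+(W)^{N_0}$. But $X^+(W)^{N_0}=R(1\otimes w_+)$ by Lemma~\ref{lem:coh}, and $\phi$ is injective on this module by hypothesis.
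\end{proof}

The maps in the next lemma are Hecke operators of the kind studied by Barthel and Livn\'e \cite{BL} and Herzig \cite{Herzig}. We need to allow $W$ to be reducible.

\begin{Lem}\label{lem:hecke}
Let $W$ and $V$ both have type $\chi$, with $W^{\Nb}=kw_+$ and $V^{\Nb}=kv_+$. Suppose that $\ell:W\rightarrow k$ is a linear map with $\ell(w_+)=1$ and $\ell(bw)=\chi(b)\ell(w)$ for all $b\in\Bb^-$ and $w\in W$. Then there is an injective morphism $\phi:X(W)\rightarrow X(V)$ such that
\begin{equation}\label{eq:hecke}
\phi(1\otimes w)=\sum_{\kappa\in K/J_1}\kappa s\otimes\ell(\kappa^{-1}w)v_+.
\end{equation}
\end{Lem}

\begin{proof}
If $g\in J_1$, then by \eqref{eq:J} the reduction of $s^{-1}gs$ lies in $\Bb$ and acts on $v_+$ by $\chi(g)$. Hence each term in \eqref{eq:hecke} depends only on the coset $\kappa J_1$. The sum is $K$-equivariant in $w$, so it defines a morphism $\phi$.

We recall why $KsK\cap NsK=N_0sK$. If $n\in N$ and $ns\in KsK$, then every $j\times j$ minor of $ns$ is divisible by $\varpi^{j(j-1)/2}$. Therefore all the $j\times j$ minors formed from the last $j$ columns of $n$ are integral. As $j$ varies, these minors include all entries of $n$ above the diagonal, and so $n\in N_0$.

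It follows that the component of degree $s$ of $x=\phi(1\otimes w_+)$ is $U_s(1\otimes v_+)$. Thus $U_s^jx$ has the non-zero component $U_s^{j+1}(1\otimes v_+)$ in degree $s^{j+1}$. For large $j$, Lemma~\ref{lem:coh} now shows that $U_s^jx$ is a non-zero element of the free module $R(1\otimes v_+)$. Hence $x$ is free, and Lemma~\ref{lem:inj} applies.
\end{proof}

We next obtain an embedding from a single vector. The use of a Hecke operator to extract an irreducible representation of $K$ appears, for $r=2$, in the work of Pa\v{s}k\=unas \cite{Paskunas}.

\begin{Lem}\label{lem:extract}
Let $\pi$ be a representation of $G$. If the $\chi$-eigenspace of $\Tb$ in $E\otimes_R\pi^{N_0}$ is non-zero, then $X(V_\chi)$ embeds in $\pi$.
\end{Lem}

\begin{proof}
The pro-$p$ group $T_1$ acts smoothly on this eigenspace, so fixes a non-zero vector in it. Clearing a denominator, we obtain a free element $x\in\pi^{N_0}$ such that $gx-\chi(g)x$ is $R$-torsion for every $g\in T_0$. There are only finitely many of these differences. After multiplying $x$ by a non-zero element of $R$, we may therefore assume that $T_0$ acts on $x$ by $\chi$.

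Choose $j\geq 1$ so that $s^{-j}N_0^-s^j$ fixes $x$. By \eqref{eq:J}, the group $J_j$ acts on $s^jx$ by $\chi$. A set of representatives for $N_1/s^jN_0s^{-j}$ is also one for $I/J_j$, and so
\[
y=\sum_{n\in N_1/s^jN_0s^{-j}}ns^jx=\sum_{g\in I/J_j}\chi(g)^{-1}gs^jx
\]
is a vector on which $I$ acts by $\chi$. There is thus a $K$-equivariant map $k[\Gb]\otimes_{k[\Bb^-]}\chi\rightarrow\pi$ taking $1\otimes 1$ to $y$. It takes $v_\chi$ to
\[
\sum_{u\in N_0/N_1}uy=U_s^jx,
\]
which is free. The resulting morphism $X(V_\chi)\rightarrow\pi$ is injective by Lemma~\ref{lem:inj}.
\end{proof}

By Lemma~\ref{lem:coh}, any morphism $\phi:X(W)\rightarrow X(V)$ induces an $E$-linear, $\Tb$-equivariant map
\[
\phi_*:E\otimes H^1(N_0,W)\longrightarrow E\otimes H^1(N_0,V).
\]
Both sides are direct sums of eigenspaces for $\Tb$, because $k$ contains $\F_q$.

\begin{Prop}\label{prop:test}
Let $\phi:X(W)\rightarrow X(V)$ be injective. If the $\chi$-eigenspace of $\ker\phi_*$ is non-zero, then $X(V_\chi)\prec X(V)$.
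\end{Prop}

\begin{proof}
The hypothesis forces $W\neq 0$, so the image of $\phi$ is non-zero and finitely generated. Let $Z$ be the cokernel of $\phi$. The long exact sequence of cohomology gives a $\Tb$-equivariant surjection $E\otimes_RZ^{N_0}\rightarrow\ker\phi_*$. As the order of $\Tb$ is prime to $p$, the $\chi$-eigenspace of $E\otimes_RZ^{N_0}$ is non-zero. By Lemma~\ref{lem:extract}, $X(V_\chi)$ embeds in $Z$.
\end{proof}

\section{Self-similar representations}\label{sec:ss}

We keep the notation of Section~\ref{sec:ci}, and now supply the representations needed for Theorem~\ref{thm:product}.

\begin{Thm}\label{thm:ss}
Let $G$ be either $\PGL_2(F)$ with $F\neq\Qp$, or $\PGL_3(\Qp)$. Then $G$ has a self-similar representation over any field $k$ containing the residue field.
\end{Thm}

In each case we find a cycle for the relation $\prec$:
\begin{txitemize}
\item For $\PGL_2(F)$, Lemma~\ref{lem:rankone} shows that every $X(V_\chi)$ has some $X(V_{\chi'})$ below it.
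\item For $\PGL_3(\Qp)$, Lemmas~\ref{lem:down} and~\ref{lem:back} lead from $X(k)$ to a particular $X(V_\eta)$ and back again, where $k$ denotes the trivial representation.
\end{txitemize}

\begin{Lem}\label{lem:rankone}
Let $G=\PGL_2(F)$ with $F\neq\Qp$. For every character $\chi$ of $\Tb$ there is a character $\chi'$ such that $X(V_{\chi'})\prec X(V_\chi)$.
\end{Lem}

\begin{proof}
Put $V=V_\chi$, $v_+=v_\chi$ and $v_-=\omega v_+$, where $\omega=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By the Bruhat decomposition, $V=kv_++k[\Nb]v_-$. Every non-zero $\Nb$-stable subspace of $V$ contains $v_+$, so in fact $V=k[\Nb]v_-$. As $\Nb$ is a $p$-group, its coinvariants in $V$ form a line. Hence there is a unique $\Nb$-invariant linear map $\varepsilon:V\rightarrow k$ with $\varepsilon(v_-)=1$. By Nakayama's lemma, every vector outside $\ker\varepsilon$ generates $V$ over $k[\Nb]$.

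The vector $v_+$ is supported on exactly $q$ of the $q+1$ points of $\Gb/\Bb^-$, so the line it spans is not $\Gb$-stable. Thus $\dim V>1$, and $\ker\varepsilon$ is a non-zero $\Nb$-stable subspace. It follows that $\varepsilon(v_+)=0$.

Define $\ell(v)=\varepsilon(\omega v)$. This map spans the line of $\Nb^-$-invariant functionals, which is stable under $\Tb$, and $\ell(v_+)=1$. So Lemma~\ref{lem:hecke} gives an injective endomorphism $\phi$ of $X(V)$. Here $sN_0s^{-1}=N_1$ and $J_1=I$, and $K/I$ is represented by $N_0/N_1$ together with $\omega$. Since $\omega s=s^{-1}\omega$ in $G$, formula \eqref{eq:hecke} becomes
\begin{equation}\label{eq:T}
\phi(1\otimes v)=\sum_{u\in N_0/N_1}us\otimes\ell(u^{-1}v)v_+\ +\ s^{-1}\otimes\varepsilon(v)v_-.
\end{equation}

Let $\mathcal H$ be the space of continuous homomorphisms from $N_0\cong\OO$ to the additive group of $k$. The assumption $F\neq\Qp$ says precisely that $\dim\mathcal H\geq 2$. For $\psi\in\mathcal H$, the map $\psi v_+:n\mapsto\psi(n)v_+$ is a cocycle. Also, for any continuous cocycle $c:N_0\rightarrow V$, the map
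\[
\psi_c:n\mapsto\ell\bigl(c(sns^{-1})\bigr)
\]
belongs to $\mathcal H$, because $N_1$ acts trivially on $V$.

\begin{Claim}\label{cl:cocycle}
There is a continuous cocycle $c:N_0\rightarrow V$, not a coboundary, such that $\varepsilon\circ c=0$ and $\psi_cv_+$ is a coboundary.
\end{Claim}

\begin{proof}
Suppose first that $\psi v_+$ is not a coboundary for some $\psi\in\mathcal H$. The homomorphisms $\psi^{(j)}:n\mapsto\psi(s^jns^{-j})$ vanish for large $j$. Take the largest $j\geq 0$ for which $c=\psi^{(j)}v_+$ is not a coboundary. Then $\varepsilon\circ c=0$ and $\psi_c=\psi^{(j+1)}$, as required.

Suppose instead that $\psi v_+$ is a coboundary for every $\psi\in\mathcal H$. It is then enough to show that $H^1(N_0,V)\neq 0$ and that every cocycle takes its values in $\ker\varepsilon$.

Let $C$ be the space of locally constant functions $N_0\rightarrow k$, with $N_0$ acting by left translation. The equivariant map $V\rightarrow C$ sending $v$ to $n\mapsto\ell(n^{-1}v)$ takes $V^{N_0}$ isomorphically onto $C^{N_0}$, and is therefore injective. By the long exact sequence, $(C/V)^{N_0}$ embeds in $H^1(N_0,V)$. Since $C$ is infinite dimensional, $(C/V)^{N_0}\neq 0$.

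Now let $c$ be a cocycle, and suppose that $\varepsilon(c(n))\neq 0$ for some $n\in N_0$. Then $c(n)$ generates $V$ over the commutative algebra $k[N_0]$. As $\dim\mathcal H\geq 2$, there are $\psi\in\mathcal H$ and $n'\in N_0$ with $\psi(n)=0$ and $\psi(n')=1$. Write $c(n')=ac(n)$ with $a\in k[N_0]$. From $c(nn')=c(n'n)$ we obtain
\[
(n'-1)c(n)=(n-1)c(n')=a(n-1)c(n),
\]
so that $n'-1$ and $a(n-1)$ agree on the whole of $V$. However, $\psi v_+$ is the coboundary of some $v\in V$, and then $(n-1)v=0$ while $(n'-1)v=v_+$. This contradiction proves the claim.
\end{proof}

Take $c$ as in Claim~\ref{cl:cocycle}. By \eqref{eq:T}, the cocycle $n\mapsto\phi(1\otimes c(n))$ has values in $k[N_0]s\otimes V$. The Shapiro isomorphism
\[
H^1(N_0,k[N_0]s\otimes V)\cong H^1(N_1,s\otimes V)\cong H^1(N_0,V)
\]
is given by restricting to $N_1$, projecting to $s\otimes V$ and conjugating by $s^{-1}$. It takes the class of this cocycle to that of $\psi_cv_+$, which is zero. Hence the class of $c$ gives a non-zero element of $\ker\phi_*$. Some eigenspace of $\Tb$ in $\ker\phi_*$ is then non-zero, and Proposition~\ref{prop:test} completes the proof.
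\end{proof}

For the next two lemmas let $G=\PGL_3(\Qp)$, and let $\eta$ be the character $\diag(t_1,t_2,t_3)\mapsto t_3/t_1$ of $\Tb$.

\begin{Lem}\label{lem:down}
We have $X(V_\eta)\prec X(k)$.
\end{Lem}

\begin{proof}
The element $1\otimes 1$ of $X(k)^{N_0}$ is free and is fixed by $\Tb$. Lemma~\ref{lem:extract} therefore gives an embedding $\phi:X(V_1)\rightarrow X(k)$. We compare the source and target of $\phi_*$.

The commutator subgroup of $N_0$ is given by $n_{12}=n_{23}=0$. Thus $H^1(N_0,k)$ has a basis consisting of the reductions modulo $p$ of the entries $n_{12}$ and $n_{23}$. On these $\Tb$ acts by the characters $t_2/t_1$ and $t_3/t_2$.

As a representation of $T_0N_0$, the Steinberg representation $V_1$ is induced from the trivial representation of $T_0N_1$. Hence $H^1(N_0,V_1)\cong H^1(N_1,k)$, compatibly with $\Tb$. The reductions modulo $p$ of
\[
n_{12}/p,\qquad n_{23}/p,\qquad n_{13}/p
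\]
are linearly independent homomorphisms on $N_1$. (The last is a homomorphism because $n_{12}n'_{23}\in p^2\Z_p$ for $n,n'\in N_1$.) On these $\Tb$ acts by $t_2/t_1$, $t_3/t_2$ and $\eta$.

Whether or not these three characters are distinct, the $\eta$-eigenspace of the source of $\phi_*$ has larger dimension than that of the target. The result follows from Proposition~\ref{prop:test}.
\end{proof}

For the return step we use the dual Weyl module of highest weight $(p-2,0,-(p-2))$. We construct it and verify the required properties directly.

\begin{Lem}\label{lem:back}
We have $X(k)\preceq X(V_\eta)$.
\end{Lem}

\begin{proof}
Let $x_1,x_2,x_3$ be the standard basis of the natural representation of $\GL_3(\F_p)$, and let $y_1,y_2,y_3$ be the dual basis. The polynomial $Q=x_1y_1+x_2y_2+x_3y_3$ is invariant and irreducible. Put $m=p-2$, and let $W$ be the component of bidegree $(m,m)$ in the integral domain
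\[
k[x_1,x_2,x_3,y_1,y_2,y_3]/(Q).
\]
Scalar matrices act trivially on $W$, so it is a representation of $\Gb$. The vector $w_+=x_1^my_3^m$ is fixed by $\Nb$, and $\Tb$ acts on it by $(t_1/t_3)^{p-2}=\eta$.

\begin{Claim}\label{cl:line}
We have $W^{\Nb}=kw_+$.
\end{Claim}

\begin{proof}
Dehomogenising with respect to $x_1$ and $y_3$ embeds $W$ in $k[a,b,c]$, by means of
\[
(x_1,x_2,x_3)\mapsto(1,a,c),\qquad(y_1,y_2,y_3)\mapsto(-ab-c,\,b,\,1).
\]
We identify $W$ with its image, which is spanned by the polynomials
\begin{equation}\label{eq:span}
a^ic^jb^h(ab+c)^l\qquad(i+j\leq m,\ h+l\leq m).
\end{equation}
Give $a,b,c$ the weights $1,1,2$. The polynomials \eqref{eq:span} are homogeneous, so $W$ is a graded subspace. The elementary matrices with off-diagonal entry $1$ in positions $(1,2)$ and $(2,3)$ act by the substitutions
\[
(a,b,c)\mapsto(a+1,b,c)\quad\text{and}\quad(a,b,c)\mapsto(a,b-1,c+a).
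\]

Let $f\in W^{\Nb}$ be non-zero, and let $f_0\in W$ be its homogeneous component of greatest weight. Comparing the terms of weight one less in the two invariance equations gives
\[
\partial_af_0=0\quad\text{and}\quad(a\partial_c-\partial_b)f_0=0.
\]
The commutator of these two operators is $\partial_c$. Hence all three partial derivatives of $f_0$ vanish, and $f_0\in k[a^p,b^p,c^p]$. By \eqref{eq:span} the degree of $f_0$ in $b$ is less than $p$, so $f_0\in k[a^p,c^p]$.

In particular, $f_0$ is unchanged by the substitution $b=-c/a$. This substitution sends each polynomial in \eqref{eq:span} to zero or, up to sign, to a Laurent monomial in $a,c$ of ordinary total degree $i+j<p$. Therefore $f_0$ is constant. Then $f$ is constant too, that is, $f\in kw_+$.
\end{proof}

Let $\ell:W\rightarrow k$ be evaluation at $x=(1,0,0)$, $y=(0,0,1)$. We have $\ell(w_+)=1$, and $\ker\ell$ is $\Bb^-$-stable because lower triangular matrices preserve the ideal $(x_2,x_3,y_1,y_2)$. By Claim~\ref{cl:line} and Lemma~\ref{lem:hecke}, there is an embedding $\phi:X(W)\rightarrow X(V_\eta)$.

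Next we show that $W$ has a trivial quotient. The operator $\Delta=\sum_i\partial_{x_i}\partial_{y_i}$ commutes with $\GL_3(\F_p)$, so $\Delta^m$ is an invariant linear functional on the polynomials of bidegree $(m,m)$. In multi-index notation, $\Delta^m(x^\mu y^\nu)$ equals $m!\,\mu!$ if $\mu=\nu$, and is zero otherwise. This functional is non-zero because $m<p$. If $|\mu|=|\nu|=m-1$, then $\Delta^m(Qx^\mu y^\nu)=0$ for $\mu\neq\nu$, and
\[
\Delta^m(Qx^\mu y^\mu)=m!\,\mu!\sum_{i=1}^3(\mu_i+1)=m!\,\mu!\,(m+2)=0.
\]
Hence $\Delta^m$ induces an equivariant surjection $W\rightarrow k$. Let $W'$ be its kernel, which is zero when $p=2$. Then $\phi$ embeds $X(k)\cong X(W)/X(W')$ in the quotient of $X(V_\eta)$ by the finitely generated subrepresentation $\phi(X(W'))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
For $\PGL_2(F)$, Lemma~\ref{lem:rankone} yields characters $\chi_0,\chi_1,\ldots$ with $X(V_{\chi_{i+1}})\prec X(V_{\chi_i})$ for all $i$. Since $\Tb$ is finite, some character $\chi$ occurs twice, and $X(V_\chi)$ is self-similar by Lemma~\ref{lem:trans}. For $\PGL_3(\Qp)$, Lemmas~\ref{lem:down}, \ref{lem:back} and~\ref{lem:trans} show that $X(k)$ is self-similar.
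\end{proof}

From now on $k$ is again an arbitrary field of characteristic $p$.

\begin{Cor}\label{cor:products}
For $i=1,2$, let $G_i$ be either $\PGL_3(\Qp)$ or $\PGL_2(F_i)$, where $F_i\neq\Qp$ is a non-archimedean local field of residue characteristic $p$. Then there is a witness for $G_1\times G_2$ over $k$.
\end{Cor}

\begin{proof}
Theorems~\ref{thm:product} and~\ref{thm:ss} give a witness over a finite field containing both residue fields. By Lemma~\ref{lem:transfer}\ref{it:fields} we may restrict scalars to $\F_p$ and then extend them to $k$.
\end{proof}

\section{Parabolic induction}\label{sec:pi}

In this section we prove our main result.

\begin{Thm}\label{thm:main}
Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $k$ be a field of characteristic $p$. Suppose that $d\geq 4$ and $F\neq\Qp$, or that $d\geq 6$. Then $\GL_d(F)$ has a finitely presented smooth representation over $k$, with trivial central character, containing a finitely generated subrepresentation that is not finitely presented. Neither $\Rep_k(\GL_d(F))$ nor $\Rep_k(\PGL_d(F))$ is locally coherent.
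\end{Thm}

We change notation, and let $G=\GL_d(F)$. Let $M$ be a block diagonal Levi subgroup, and let $P=MN$ and $P^-=MN^-$ be the corresponding upper and lower block triangular subgroups. Put $N_0=N\cap\GL_d(\OO)$ and
\[
M^+=\{m\in M:mN_0m^{-1}\subseteq N_0\}.
\]
Fix an element $z\in M^+$ whose diagonal blocks are scalar powers of $\varpi$ with strictly decreasing exponents. Then $z$ is central in $M$, and the groups $z^jN_0z^{-j}$ form a neighbourhood base at the identity of $N$. Each $m\in M$ satisfies $mz^j\in M^+$ for large $j$. Also, $z^{-j}\nu z^j\rightarrow 1$ as $j\rightarrow\infty$, uniformly for $\nu$ in any compact subset of $N^-$.

For a representation $\tau$ of $M$, inflated to $P^-$, let $\Ind\tau$ be the space of locally constant functions $f:G\rightarrow\tau$ such that $f(gh)=h^{-1}f(g)$ for all $g\in G$ and $h\in P^-$. The group $G$ acts smoothly by left translation. A continuous section of $G\rightarrow G/P^-$ identifies $\Ind\tau$, naturally in $\tau$, with the space of locally constant functions from the compact space $G/P^-$ to $\tau$. Hence $\Ind$ is exact and faithful, and preserves filtered colimits.

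What remains is to check finite presentability. We deduce it from a case of the adjunction between parabolic induction and ordinary parts, due to Emerton \cite{Emerton} and extended by Vign\'eras \cite{Vigneras}. Since our representations are not admissible, we include a proof of the form that we use.

\begin{Prop}\label{prop:ind}
If $\tau$ is a finitely presented representation of $M$ on which $z$ acts trivially, then $\Ind\tau$ is finitely presented.
\end{Prop}

\begin{proof}
For a representation $\pi$ of $G$, put
\[
O(\pi)=\{x\in\pi^{N_0}:U_zx=x\}.
\]
The monoid $M^+$ acts on $O(\pi)$ by the operators $U_m$, with $z$ acting trivially. This action therefore extends uniquely to $M$. It is smooth, since $M\cap\GL_d(\OO)$ acts as it does on $\pi$. The functor $O$ commutes with filtered colimits, so it suffices to establish a natural bijection
\begin{equation}\label{eq:adj}
\Hom_G(\Ind\tau,\pi)\cong\Hom_M(\tau,O(\pi)).
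\end{equation}

Let $C$ be the $P$-stable subspace of $\Ind\tau$ consisting of the functions supported in $NP^-$. By restriction, we identify it with the space of compactly supported locally constant functions $N\rightarrow\tau$. The translates of the open set $NP^-/P^-$ cover $G/P^-$, so $C$ generates $\Ind\tau$. For $v\in\tau$, let $f_v\in C$ take the value $v$ on $N_0$ and vanish elsewhere on $N$. Then
\[
U_mf_v=f_{mv}\qquad(m\in M^+).
\]
For $n\in N$ and $j\in\Z$, the function $nz^jf_v$ takes the value $v$ on $nz^jN_0z^{-j}$ and vanishes elsewhere on $N$. These functions span $C$. Thus a morphism $\Psi:\Ind\tau\rightarrow\pi$ is determined by the map $v\mapsto\Psi(f_v)$, which belongs to $\Hom_M(\tau,O(\pi))$.

Conversely, let $\psi\in\Hom_M(\tau,O(\pi))$. Define a linear map $\Psi:C\rightarrow\pi$ by
\[
\Psi(nz^jf_v)=nz^j\psi(v).
\]
The right hand side does not depend on the representative $n$ of its coset of $z^jN_0z^{-j}$, since $N_0$ fixes $\psi(v)$. It is compatible with subdivision into smaller cosets, since $U_z\psi(v)=\psi(v)$. So $\Psi$ is well defined, and it commutes with $N$ and $z$. Given $m\in M$, choose $j$ so that $m'=m^{-1}z^j\in M^+$. Then $f_v=U_{m'}f_{mv}$ and $\psi(v)=U_{m'}\psi(mv)$. With sums over $n\in N_0/m'N_0m'^{-1}$, we obtain
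\[
\Psi(mf_v)=\Psi\Bigl(\sum_n(mnm^{-1})z^jf_{mv}\Bigr)=\sum_n(mnm^{-1})z^j\psi(mv)=m\psi(v).
\]
It follows that $\Psi$ is $P$-equivariant.

\begin{Claim}\label{cl:overlap}
If $f\in C$, $g\in G$ and $gf\in C$, then $\Psi(gf)=g\Psi(f)$.
\end{Claim}

\begin{proof}
Let $D\subseteq N$ be the support of $f$. For $n\in D$ we have $gn\in NP^-=PN^-$, so that $gn=b_n\nu_n$ with $b_n\in P$ and $\nu_n\in N^-$ depending continuously on $n$. For all large $j$ we may write
\[
f=\sum_nnz^jf_{f(n)},
\]
where $n$ runs through representatives of the cosets of $z^jN_0z^{-j}$ in $D$. The elements $\nu_n$ lie in a compact set, and $f$ takes finitely many values. We may therefore take $j$ so large that every $z^{-j}\nu_nz^j$ fixes both $f_v$ and $\psi(v)$, for each value $v$ of $f$. Then
\[
gnz^jf_v=b_nz^jf_v\quad\text{and}\quad gnz^j\psi(v)=b_nz^j\psi(v),
\]
and the claim follows from $P$-equivariance.
\end{proof}

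We extend $\Psi$ to $\Ind\tau$ by sending a finite sum $\sum_ig_if_i$, where $g_i\in G$ and $f_i\in C$, to $\sum_ig_i\Psi(f_i)$. To see that this is well defined, suppose that $\sum_ig_if_i=0$. Partition $G/P^-$ into finitely many compact open sets, each of which is contained in or disjoint from the support of each $g_if_i$. Treating these sets separately, we may assume that all the $g_if_i$ have the same support. Then $g_1^{-1}g_if_i\in C$ for all $i$, and Claim~\ref{cl:overlap} gives
\[
\sum_ig_i\Psi(f_i)=g_1\Psi\Bigl(\sum_ig_1^{-1}g_if_i\Bigr)=0.
\]
The extension is $G$-equivariant and takes $f_v$ to $\psi(v)$. This establishes \eqref{eq:adj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=2$ if $F\neq\Qp$, and $r=3$ otherwise, so that $d\geq 2r$. Take
\[
M=\GL_r(F)\times\GL_r(F)\times\GL_{d-2r}(F),
\]
omitting the last factor if $d=2r$, and let $Z$ be the centre of $M$. Corollary~\ref{cor:products} gives a witness for $\PGL_r(F)\times\PGL_r(F)$, and Lemma~\ref{lem:transfer}\ref{it:tensor} then gives one for $M/Z$.

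Inflation to $M$ followed by $\Ind$ satisfies the hypotheses of Lemma~\ref{lem:transfer}, by part \ref{it:inflate} of that lemma and Proposition~\ref{prop:ind}. We obtain a witness for $\GL_d(F)$, on whose source and target the scalar matrices act trivially. Its target and its image are the required representation and subrepresentation. The characterisation of finite presentability by filtered colimits shows that the same morphism is a witness for $\PGL_d(F)$.
\end{proof}

\begin{Rem}
The representations in \cite{EGH} are on $p$-power torsion modules over the valuation ring of a finite extension of $\Qp$. Let $k$ be the residue field of that ring. A finite presentation by compact inductions over $k$ is also one in this larger category, and finite generation has the same meaning in both. Theorem~\ref{thm:main} therefore disproves the conjecture with those coefficients too. It does not rule out a Langlands functor on the triangulated category generated by the compact inductions. What it shows is that objects of that category can have cohomology which is not finitely generated.
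\end{Rem}

The same witnesses give information about discrete groups.

\begin{Cor}\label{cor:lattices}
Let $\Gamma$ be a cocompact lattice in a group $G_1\times G_2$ as in Corollary~\ref{cor:products}, or in a group $\PGL_d(F)$ as in Theorem~\ref{thm:main}. Then, for every field $k$ of characteristic $p$, the ring $k[\Gamma]$ is neither left nor right coherent.
\end{Cor}

\begin{proof}
Compact subgroups of $\Gamma$ are finite, so its finitely presented smooth representations are just the finitely presented left $k[\Gamma]$-modules. By Lemma~\ref{lem:transfer}\ref{it:restrict}, some morphism between two such modules has a kernel that is not finitely generated. Hence $k[\Gamma]$ is not left coherent. Being isomorphic to its opposite ring, it is not right coherent either.
\end{proof}

This includes the irreducible cocompact lattices in $\PGL_2(F_1)\times\PGL_2(F_2)$, which are not even virtually direct products of two infinite groups.

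Our construction needs a Levi subgroup with two factors having self-similar representations. This leaves the following cases, which we have not been able to settle.

\begin{qn}
Is $\Rep_k(G)$ locally coherent when (a) $G=\GL_3(F)$; (b) $G=\GL_4(\Qp)$; (c) $G=\GL_5(\Qp)$?
\end{qn}

\begin{thebibliography}{99}

\bibitem{BL} L. Barthel and R. Livn\'e, Irreducible modular representations of $\GL_2$ of a local field, \emph{Duke Math. J.} \textbf{75} (1994), 261--292.

\bibitem{CL} R. W. Carter and G. Lusztig, Modular representations of finite groups of Lie type, \emph{Proc. London Math. Soc.} (3) \textbf{32} (1976), 347--384.

\bibitem{DGHRZ} Y. Dandan, V. Gould, M. Hartmann, N. Ru\v{s}kuc and R.-E. Zenab, Coherency and constructions for monoids, \emph{Q. J. Math.} \textbf{71} (2020), 1461--1488.

\bibitem{Emerton} M. Emerton, Ordinary parts of admissible representations of $p$-adic reductive groups I, II, \emph{Ast\'erisque} \textbf{331} (2010), 355--402 and 403--459.

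\bibitem{EGH} M. Emerton, T. Gee and E. Hellmann, An introduction to the categorical $p$-adic Langlands program, arXiv:2210.01404.

\bibitem{GHR} V. Gould, M. Hartmann and N. Ru\v{s}kuc, Free monoids are coherent, \emph{Proc. Edinb. Math. Soc.} \textbf{60} (2017), 127--131.

\bibitem{Hendel} Y. I. Hendel, On the universal mod $p$ supersingular quotients for $\GL_2(F)$ over a general $F/\Qp$, \emph{J. Algebra} \textbf{519} (2019), 1--38.

\bibitem{Herzig} F. Herzig, The classification of irreducible admissible mod $p$ representations of a $p$-adic $\GL_n$, \emph{Invent. Math.} \textbf{186} (2011), 373--434.

\bibitem{Humphreys} J. E. Humphreys, The Steinberg representation, \emph{Bull. Amer. Math. Soc.} \textbf{16} (1987), 247--263.

\bibitem{Paskunas} V. Pa\v{s}k\=unas, On the restriction of representations of $\GL_2(F)$ to a Borel subgroup, \emph{Compos. Math.} \textbf{143} (2007), 1533--1544.

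\bibitem{Schein} M. M. Schein, An irreducibility criterion for supersingular mod $p$ representations of $\GL_2(F)$ for totally ramified extensions $F$ of $\Qp$, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 6269--6289.

\bibitem{Schraen} B. Schraen, Sur la pr\'esentation des repr\'esentations supersinguli\`eres de $\GL_2(F)$, \emph{J. Reine Angew. Math.} \textbf{704} (2015), 187--208.

\bibitem{Shotton} J. Shotton, The category of finitely presented smooth mod $p$ representations of $\GL_2(F)$, \emph{Doc. Math.} \textbf{25} (2020), 143--157.

\bibitem{Stenstrom} B. Stenstr\"om, \emph{Rings of Quotients}, Springer, 1975.

\bibitem{Timmins} J. Timmins, Coherence of augmented Iwasawa algebras, \emph{Adv. Math.} \textbf{417} (2023), 108916.

\bibitem{Vigneras} M.-F. Vign\'eras, The right adjoint of the parabolic induction, in \emph{Arbeitstagung Bonn 2013}, Progr. Math. \textbf{319}, Birkh\"auser, 2016, 405--425.

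\bibitem{Wu} Z. Wu, A note on presentations of supersingular representations of $\GL_2(F)$, \emph{Manuscripta Math.} \textbf{165} (2021), 583--596.

\end{thebibliography}

\end{document}
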